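\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sp}{{\rm Sp}}
\newcommand{\St}{{\rm St}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\len}{{\rm len}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\ep}{\epsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\centerline{\bf Specht filtrations of modules of invariants}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

Hemmer conjectured that the $\Sigma_m$-invariants of a Specht module for $\Sigma_n$, in characteristic $p$, have a Specht filtration over $\Sigma_{n-m}$. Donkin and Geranios gave one counterexample for each prime, with $m=p$. We show that, for each prime, the conjecture fails for every $m\geq p$. We give an arithmetic condition on a partition which guarantees a filtration, and prove that for odd $p$ it is also necessary, provided that the partition has at least three parts and these are large enough. For $p\geq 5$ and $p\leq m=o(\sqrt n)$ we deduce that almost every partition of $n$ is a counterexample.

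\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. For a partition $\lambda$ of $n$ and $1\leq m<n$, let $\FF_m(\lambda)$ be the $\Sigma_{n-m}$-module of $\Sigma_m$-fixed points in the Specht module $\Sp(\lambda)$. Hemmer conjectured that $\FF_m(\lambda)$ always has a Specht filtration (\cite{H}, Conjecture 7.2, and \cite{H2}, Conjecture 7.3). This is true for $m<p$. Donkin and Geranios, \cite{DG}, showed that it is false for $m=p$, taking $\lambda=(p,p,p)$ for $p\geq 5$, $\lambda=(4,4,4)$ for $p=3$ and $\lambda=(4,4)$ for $p=2$. We know of no further counterexamples in the literature. Here we study all $m$, and ask which partitions satisfy the conjecture.

For an integer $u\geq 1$, let $p^s$ be the largest power of $p$ dividing $u$ and let $\theta(u)$ be the least multiple of $p^{s+1}$ exceeding $u$. We call a partition $\lambda$ of length $l$ {\it $m$-admissible} if
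$$m<\theta(\lambda_i-\lambda_{i+1}+1)\qquad\hbox{for all } 1\leq i<l.$$
For $m<p$ this is no restriction. For $p\leq m<2p$ it says that consecutive non-zero parts differ by at least $p-1$.

\begin{thmA}
(i) If $\lambda$ is $m$-admissible then $\FF_m(\lambda)$ has a Specht filtration, with one section $\Sp(\mu)$ for each $\mu$ such that $\lambda/\mu$ is a horizontal strip of size $m$.

(ii) Suppose that $p$ is odd, that $\lambda$ has length $l\geq 3$ and that $\lambda_l\geq 5ml$. Then $\FF_m(\lambda)$ has a Specht filtration if and only if $\lambda$ is $m$-admissible.
\end{thmA}

\begin{thmB}
For every prime $p$, Hemmer's Conjecture holds for a given $m$ if and only if $m<p$. For $m\geq p$ the following partitions are counterexamples:

(i) $(a,b,b)$ with $a\geq b\geq 15m$, if $p$ is odd (so there is one of every degree $n\geq 45m$);

(ii) $(b,b)$ with $b\geq 5m$, if $p=2$ and $m+1$ is not a power of $2$;

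(iii) $(b,b,1)$ with $b\geq 5m$ odd, if $p=2$ and $m+1$ is a power of $2$.
\end{thmB}

\begin{thmC}
Let $p\geq 5$, and let $m=m(n)$ satisfy $m\geq p$ and $m/\sqrt n\to 0$. The proportion of partitions $\lambda$ of $n$ for which $\FF_m(\lambda)$ has a Specht filtration tends to $0$ as $n\to\infty$.
\end{thmC}

Some lower bound on $\lambda_l$ is needed in Theorem A(ii): for odd $p$ the partition $(p-1,p-1,p-1)$ is not $p$-admissible, yet its $\Sigma_p$-invariants form the trivial module, by \cite{DG}, Lemma 2.1. We have not optimised the bound, and the three examples of \cite{DG} lie below our bounds. We do not know whether Theorem A(ii) holds for $p=2$, or Theorem C for $p\leq 3$.

The comparison of Specht filtrations with filtrations for general linear groups goes back to Erdmann, \cite{E}, and to Hemmer and Nakano, \cite{HN}. The general results of \cite{HN} need $p\geq 5$, and we use a different argument so as to include $p=3$. The $\SL_2$ case of Section 2 is covered by Martin's classification of the tilting modules of the form $\nabla(r)\otimes\Delta(s)$, \cite{M}.

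The paper is arranged as follows. Section 1 collects the known results we use and translates the problem into one about $\GL_l(k)$. Section 2 solves that problem and proves Theorem A(i). In Section 3 we return to the symmetric group, for odd $p$, and prove Theorems A(ii) and B(i). Theorem C is proved in Section 4. Section 5 deals with $p=2$ and completes Theorem B.

\section{Preliminaries}

\subsection{Combinatorics}

We write $\len(\lambda)$ for the length of a partition $\lambda$ and $\lambda'$ for its transpose. We write $X^+(l)$ for the set of weakly decreasing elements of $\mathbb Z^l$, and $\Lambda^+(l,d)$ for the set of partitions of $d$ into at most $l$ parts. The standard basis of $\mathbb Z^l$ is $\ep_1,\ldots,\ep_l$, and $\alpha_i=\ep_i-\ep_{i+1}$, $\rho=(l-1,\ldots,1,0)$. The definition of $m$-admissibility applies verbatim to elements of $X^+(l)$. By Lucas's Theorem we have
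\begin{equation}\label{lucas}
\binom tu\not\equiv 0\pmod p\quad\hbox{for } u\leq t<\theta(u),\qquad \binom{\theta(u)}{u}\equiv 0\pmod p .
\end{equation}

A {\it ladder} is a set of nodes $(i,j)$ with a given value of $i+(p-1)j$. Moving the nodes of a partition $\mu$ to the highest positions in their ladders gives a $p$-regular partition $\mu^{\rm reg}$.

\subsection{Rational Modules and Tilting Modules}

Our reference is \cite{Jan}. All modules are finite dimensional. Let $G=\GL_l(k)$, with natural module $E$ and lower triangular Borel subgroup $B$. For $\lambda\in X^+(l)$ we have the induced module $\nabla(\lambda)=\ind_B^Gk_\lambda$, its socle $L(\lambda)$, its contravariant dual $\Delta(\lambda)$, and the indecomposable tilting module $T(\lambda)$. We write $S^rV$ for a symmetric power and $\Gamma^rV=(V^{\otimes r})^{\Sigma_r}$ for a divided power. For $\SL_2$ we identify weights with integers.

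\medskip
{\bf (G1)} The space $\Ext^i_G(\Delta(\lambda),\nabla(\mu))$ is $k$ if $i=0$ and $\lambda=\mu$, and is $0$ otherwise. The property of having a Weyl filtration passes to direct summands, to tensor products, and to restrictions to Levi subgroups and their derived groups. (\cite{Jan}, II.4.13, 4.16, 4.21, 4.24.)

\medskip
{\bf (G2)} For a power $q\geq p$ of $p$, the Steinberg module $\St_q=\nabla((q-1)\rho)$ is simple and tilting. It is projective over $\SL_l(\mathbb F_p)$ and over the first Frobenius kernel of $\SL_l$. If $T(\tau)$ is projective over this kernel then $\tau_i-\tau_{i+1}\geq p-1$ for all $i<l$. (\cite{Jan}, II.3.19, Chapter II.10, and II.E.8.)

\medskip
{\bf (G3)} (Ringel duality.) Let $\Pi=\{\tau\in\Lambda^+(l,d)\mid \tau_l\geq a\}$, a saturated set. A module {\it belongs to} $\Pi$ if its dominant weights lie in $\Pi$. Put $T=\bigoplus_{\tau\in\Pi}T(\tau)$ and $A'=\End_G(T)$, and let $\Phi'=\Hom_G(-,T)$ and $\Psi'=\Hom_{A'}(-,T)$. If $V$ belongs to $\Pi$ and has a Weyl filtration then the evaluation map $\eta_V:V\to\Psi'\Phi'V$ is an isomorphism. Every $A'$-module filtered by modules $\Phi'\Delta(\tau)$, $\tau\in\Pi$, is isomorphic to $\Phi'V$ for such a $V$. (This is the contravariant form of \cite{R}, Theorem 6, for the generalised Schur algebra of $\Pi$.)

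\medskip
{\bf (G4)} Let $q$ be a power of $p$ and $0\leq i<q$. The $\SL_2$-module $T(2q-2-i)$ is the injective hull of $L(i)$ in the category of modules with all weights less than $2q$. (\cite{Jan}, II.11.11, II.E.9.)

\subsection{Representations of the Symmetric Group}

We follow \cite{J}, and use freely the Branching Theorem and the description of blocks by residues. For $p$-regular $\tau$ the module $\Sp(\tau)$ has simple head $D^\tau$, and the simple modules are self-dual. We write $[X:D]$ for a composition multiplicity.

\medskip
{\bf (S1)} We have $\Sp(\mu)^*\cong\Sp(\mu')\otimes\sgn$ (\cite{J}, 8.15), and $D^{\mu^{\rm reg}}$ is a composition factor of $\Sp(\mu)$ (\cite{J2}).

\medskip
{\bf (S2)} The restriction of $\Sp(\mu)$ to $\Sigma_r\times\Sigma_{d-r}$ has a filtration with sections $\Sp(\tau)\otimes\Sp(\mu/\tau)$, one for each partition $\tau$ of $r$ contained in $\mu$. The skew module $\Sp(\mu/\tau)$ has a Specht filtration given by the Littlewood--Richardson Rule. (\cite{JP}.)

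\medskip
{\bf (S3)} Let $A=\End_G(E^{\otimes d})$. The map $k\Sigma_d\to A$ is surjective (\cite{DP}). The indecomposable summands of $E^{\otimes d}$ are the $T(\tau)$ with $\tau\in\Lambda^+(l,d)$ $p$-regular, and the corresponding $D^\tau$ are the simple $A$-modules. If $e_\tau\in A$ is a projection onto a summand $T(\tau)$, then $[Y:D^\tau]=\dim e_\tau Y$ for each $A$-module $Y$. (\cite{E}, Section 4.)

\medskip
For a $G$-module $V$ we define the $A$-module
$$\Phi(V)=\Phi_d(V)=\Hom_G(V,E^{\otimes d}).$$
Thus $[\Phi(V):D^\tau]=\dim\Hom_G(V,T(\tau))$. By (S3), each $\Sigma_d$-subquotient of $\Phi(V)$ is an $A$-module.

\subsection{Some Preliminary Results}

For $\lambda\in X^+(l)$ put
$$Z(\lambda,m)=\Delta(\lambda)\otimes S^m(E^*).$$

\begin{lemma}\label{translate}
(i) For $\mu\in X^+(l)$, the module $\Phi_d(\Delta(\mu))$ is $\Sp(\mu)$ if $\mu\in\Lambda^+(l,d)$, and is $0$ otherwise. The functor $\Phi_d$ is exact on modules with a Weyl filtration.

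(ii) For $\lambda\in\Lambda^+(l,m+d)$ we have $\FF_m(\lambda)\cong\Phi_d(Z(\lambda,m))$.
\end{lemma}

\begin{proof}
(i) The module $\Phi_d(\Delta(\mu))$ consists of the vectors of weight $\mu$ in $E^{\otimes d}$ killed by all positive divided powers of the simple raising operators. If $\mu\notin\Lambda^+(l,d)$ this weight space is $0$. Otherwise it is the permutation module $M(\mu)$, and the common kernel is $\Sp(\mu)$ by the Kernel Intersection Theorem, \cite{J}, 17.18. Exactness follows from (G1), since $E^{\otimes d}$ is tilting.

(ii) Taking $\Sigma_m$-fixed points in $\Sp(\lambda)=\Hom_G(\Delta(\lambda),E^{\otimes(m+d)})$ gives $\Hom_G(\Delta(\lambda),\Gamma^mE\otimes E^{\otimes d})$, and $(\Gamma^mE)^*=S^m(E^*)$.
\end{proof}

\begin{lemma}\label{ladder}
If $\Sp(\mu)$ is an $A$-module, then there are integers $a,b\geq 0$ with $a+(p-1)b=l$ and $\mu_{a+1}\leq b$.
\end{lemma}

\begin{proof}
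By (S1) and (S3), $\mu^{\rm reg}$ has at most $l$ parts. Hence $\mu$ does not contain the whole ladder through $(l+1,1)$. This ladder consists of the nodes $(a+1,b+1)$ with $a+(p-1)b=l$.
\end{proof}

\subsection{Methodology}

By Lemma \ref{translate}, a Weyl filtration of $Z(\lambda,m)$ yields a Specht filtration of $\FF_m(\lambda)$. We first decide when $Z(\lambda,m)$ has a Weyl filtration. The main difficulty is the converse implication, since a Specht filtration of $\FF_m(\lambda)$ might have sections labelled by partitions with more than $l$ parts. For odd $p$ we show that such sections are invisible to the tilting modules built from a Steinberg module. When $\lambda_l$ is large there are enough of these tilting modules to recover $Z(\lambda,m)$. For $p=2$ such sections are not invisible, and we exclude them directly in rank one.

\section{Weyl Filtrations}

In this section $p$ is arbitrary.

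\begin{lemma}\label{suff}
If $\lambda\in X^+(l)$ is $m$-admissible then $Z(\lambda,m)$ has a Weyl filtration. There is one section $\Delta(\lambda-a)$ for each $l$-tuple $a$ of non-negative integers with sum $m$ such that $a_i\leq\lambda_i-\lambda_{i+1}$ for all $i<l$.
\end{lemma}

\begin{proof}
We construct a good filtration of the contravariant dual
$$\nabla(\lambda)\otimes\Gamma^m(E^*)=\ind_B^G(k_\lambda\otimes\Gamma^m(E^*)).$$
Call a $B$-module {\it null} if all the functors $R^j\ind_B^G$, $j\geq 0$, vanish on it. Let $P_i\supset B$ be the minimal parabolic subgroup belonging to $\alpha_i$. If $V$ is a $P_i$-module and $\nu_i-\nu_{i+1}=-1$, then $k_\nu\otimes V$ is null, by \cite{Jan}, II.5.2, the tensor identity and transitivity of induction.

Let $x_1,\ldots,x_l$ be the standard basis of $E^*$, so that $x_i$ has weight $-\ep_i$, and put $V_i=E^*/\langle x_1,\ldots,x_{i-1}\rangle$. For $i<l$ this is a $P_i$-module in which the line $kx_i$ is $B$-stable.

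Consider a $B$-module $k_\nu\otimes\Gamma^rV_i$ with $i<l$, $r\leq m$ and $\nu_j=\lambda_j$ for $j\geq i$. Let $N_t\leq\Gamma^rV_i$ be spanned by the divided power monomials in which $x_i$ has exponent at least $t$. The $N_t$ are $B$-submodules, and
$$k_\nu\otimes N_t/N_{t+1}\cong k_{\nu-t\ep_i}\otimes\Gamma^{r-t}V_{i+1}\qquad(0\leq t\leq r).$$
These sections are again of the form under consideration, with $i+1$ in place of $i$.

Put $u=\lambda_i-\lambda_{i+1}+1$. If $r<u$ then $N_u=0$. Otherwise multiplication by $x_i^{(u)}$ is a $B$-module map
$$k_{-u\ep_i}\otimes\Gamma^{r-u}V_i\to N_u .$$
In the monomial bases it is diagonal, with entries $\binom tu$, $u\leq t\leq r$. Since $r\leq m<\theta(u)$, it is an isomorphism by (\ref{lucas}). The $i$th and $(i+1)$st entries of $\nu-u\ep_i$ have difference $-1$, so $k_\nu\otimes N_u$ is null.

Start from $k_\lambda\otimes\Gamma^mV_1$ and apply this for $i=1,\ldots,l-1$ in turn, each time refining the sections with $t<u$. As $\Gamma^rV_l=k_{-r\ep_l}$, we obtain a filtration whose sections are null modules and the modules $k_{\lambda-a}$, with $a$ as in the statement. Each $\lambda-a$ is dominant. By Kempf's Vanishing Theorem, induction to $G$ gives a filtration with sections $\nabla(\lambda-a)$.
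\end{proof}

\begin{lemma}\label{rankone}
Let $u\geq 1$ and $t=\theta(u)$. The $\SL_2$-module $\Delta(u-1)\otimes\nabla(t)$ has no Weyl filtration.
\end{lemma}

\begin{proof}
By the Clebsch--Gordan formula, the sections of a Weyl filtration would be $\Delta(t+u-1),\Delta(t+u-3),\ldots,\Delta(t-u+1)$. By (G1) there would then be no non-zero map to $\nabla(t-u-1)$.

However, the comultiplication $S^tE\to S^uE\otimes S^{t-u}E$ is non-zero, and its composite with multiplication is the scalar $\binom tu=0$. Its image therefore lies in the kernel of multiplication, which is isomorphic to $S^{u-1}E\otimes S^{t-u-1}E$. Since $\nabla(u-1)^*\cong\Delta(u-1)$, we get a non-zero map $\Delta(u-1)\otimes\nabla(t)\to\nabla(t-u-1)$.
\end{proof}

\begin{proposition}\label{weyl}
Let $l\geq 3$ and $\lambda\in X^+(l)$. Then $Z(\lambda,m)$ has a Weyl filtration if and only if $\lambda$ is $m$-admissible.
\end{proposition}

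\begin{proof}
One direction is Lemma \ref{suff}. For the other, suppose that $t=\theta(u)\leq m$, where $u=\lambda_i-\lambda_{i+1}+1$ and $i<l$. Restrict to the subgroup $\SL_2$ belonging to $\alpha_i$. The weight spaces of $\Delta(\lambda)$ with weights in $\lambda+\mathbb Z\alpha_i$ form a summand isomorphic to $\Delta(u-1)$ (\cite{Jan}, II.5.21). As $l\geq 3$ we may choose $j\neq i,i+1$, and then $x_j^{m-t}S^t\langle x_i,x_{i+1}\rangle$ is a summand of $S^m(E^*)$ isomorphic to $\nabla(t)$. So $\Delta(u-1)\otimes\nabla(t)$ is a summand of the restriction of $Z(\lambda,m)$. Now apply (G1) and Lemma \ref{rankone}.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Take $l=\len(\lambda)$ and combine Lemmas \ref{translate} and \ref{suff}. The sections that survive are those with $a_l\leq\lambda_l$, and these correspond to the horizontal strips of size $m$.
\end{proof}

\section{A Criterion in odd characteristic}

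In this section $p$ is odd and $l\geq 2$. Let $N$ be a direct sum of summands of $E^{\otimes d}$. For an $A$-module $Y$ put
$$Y[N]=\Hom_G(E^{\otimes d},N)\otimes_AY.$$
This is functorial in $N$ and exact in $Y$. If $N=eE^{\otimes d}$, for an idempotent $e\in A$, then $Y[N]\cong eY$. Composition of maps gives a natural isomorphism
\begin{equation}\label{yoneda}
\Phi(V)[N]\cong\Hom_G(V,N),
\end{equation}
as one sees by reducing to $N=E^{\otimes d}$.

The next lemma uses a known device, namely restriction to a cyclic group of order $p$ followed by semisimplification; see \cite{O}, Section 3, and the references there.

\begin{lemma}\label{invisible}
Let $N=\St_q\otimes V$, where $q\geq p$ and $V$ is a tilting module, and suppose that all dominant weights of $N$ lie in $\Lambda^+(l,d)$.

(i) $N$ is a direct sum of summands of $E^{\otimes d}$.

(ii) If $\Sp(\mu)$ is an $A$-module and $\len(\mu)>l$, then $\Sp(\mu)[N]=0$.
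\end{lemma}

\begin{proof}
(i) The module $N$ is tilting. By (G2), each summand $T(\tau)$ has $\tau_i>\tau_{i+1}$ for all $i<l$. So $\tau$ is $p$-regular and (S3) applies.

(ii) Let $T(\tau)$ be a summand of $N$, and lift $e_\tau$ to an idempotent $e\in k\Sigma_d$. We must show that $e\,\Sp(\mu)=0$. Take $a,b$ as in Lemma \ref{ladder}. Then $b\geq 1$, because $\len(\mu)>l$. Let $C\leq\SL_l(\mathbb F_p)$ be generated by a unipotent matrix with $a$ Jordan blocks of size $1$ and $b$ of size $p-1$. Then $C$ has order $p$, and $eE^{\otimes d}=T(\tau)$ is projective over $C$ by (G2).

By \cite{O}, 3.1 and 3.2, there is a $k$-linear symmetric monoidal functor from $kC$-modules to the Verlinde category ${\rm Ver}_p$ which kills projective modules. It takes the Jordan blocks of sizes $1$ and $p-1$ to the even and odd lines of a full subcategory equivalent to super vector spaces. So it takes $E$ to the super vector space $U$ of dimension $(a|b)$, and it takes $eE^{\otimes d}$ to $eU^{\otimes d}$. Hence $eU^{\otimes d}=0$.

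Now $U^{\otimes d}$, with its signed permutation action, is a reduction modulo $p$ of the corresponding module in characteristic $0$. By the Hook Theorem of Berele and Regev, \cite{BR}, the latter contains the irreducible character labelled by $\mu$ whenever $\mu_{a+1}\leq b$. So every composition factor of $\Sp(\mu)$ occurs in $U^{\otimes d}$, and $e\,\Sp(\mu)=0$.
\end{proof}

\begin{proposition}\label{converse}
Let $\lambda$ be a partition of length $l$ with $\lambda_l\geq 5ml$. Then $\FF_m(\lambda)$ has a Specht filtration if and only if $Z(\lambda,m)$ has a Weyl filtration.
\end{proposition}

\begin{proof}
Write $Z=Z(\lambda,m)$, and let $m+d$ be the degree of $\lambda$. By Lemmas \ref{translate} and \ref{suff}, it remains to show that $Z$ has a Weyl filtration when $m\geq p$ and $\Phi(Z)$ has a Specht filtration.

\medskip
{\it Step 1. A coresolution.} Let $q$ be the largest power of $p$ with $q\leq m$, and put $Q=\St_q\otimes\St_q^*$ and $c=(q-1)(l-1)$. The module $Q$ is tilting, and each of its weights has sum $0$ and entries at least $-c$. Let $z\in Q$ be a non-zero invariant. We have a complex of $G$-modules
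\begin{equation}\label{amitsur}
0\to k\to Q\to Q^{\otimes 2}\to Q^{\otimes 3}\to\cdots
\end{equation}
whose differential is the alternating sum of the maps inserting $z$ in the various positions. It is exact: a contracting homotopy of vector spaces is obtained by applying to the first factor a linear form with value $1$ at $z$.

The weight $(q-1)\rho$ is $m$-admissible, since $\theta(q)=pq>m$. So $\St_q\otimes S^m(E^*)$ has a Weyl filtration by Lemma \ref{suff}. By (G1), so do $W^0=Z\otimes Q$ and $W^1=Z\otimes Q^{\otimes 2}$. From (\ref{amitsur}) we get an exact sequence
\begin{equation}\label{copres}
0\to Z\xrightarrow{\ \iota\ }W^0\xrightarrow{\ \partial\ }W^1 .
\end{equation}
Put $a=\lambda_l-m-2c$, so that $a\geq 3c$ by hypothesis. Define $\Pi$, $T$, $A'$, $\Phi'$, $\Psi'$ as in (G3). Then $Z$, $W^0$ and $W^1$ belong to $\Pi$. Moreover Lemma \ref{invisible} applies to $T\otimes Q^{\otimes j}$ for $j=1,2,3$, since the weights of these modules have non-negative entries.

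\medskip
{\it Step 2. Transfer of the filtration.} For an $A$-module $Y$, consider the complex of $A'$-modules
$$Y[T\otimes Q]\to Y[T\otimes Q^{\otimes 2}]\to Y[T\otimes Q^{\otimes 3}]$$
induced by (\ref{amitsur}). Let $\Theta(Y)$ be the kernel of the first map and $\Theta^1(Y)$ the cohomology in the middle. An exact sequence $0\to Y'\to Y\to Y''\to 0$ gives an exact sequence
$$0\to\Theta Y'\to\Theta Y\to\Theta Y''\to\Theta^1Y'\to\Theta^1Y\to\Theta^1Y''.$$
By (\ref{yoneda}) and left exactness, $\Theta\Phi(V)\cong\Phi'(V)$ for every $G$-module $V$.

Let $\Sp(\mu)$ be a section of the given filtration of $\Phi(Z)$. If $\len(\mu)>l$, then $\Theta\Sp(\mu)=\Theta^1\Sp(\mu)=0$ by Lemma \ref{invisible}. Otherwise $\Sp(\mu)=\Phi\Delta(\mu)$, so $\Theta\Sp(\mu)=\Phi'\Delta(\mu)$. This is $0$ unless $\mu\in\Pi$. Also, tensoring (\ref{amitsur}) with $T$ gives a resolution of $T$ by tilting modules, which are acyclic for $\Hom_G(\Delta(\mu),-)$. Hence $\Theta^1\Sp(\mu)=\Ext^1_G(\Delta(\mu),T)=0$.

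Thus $\Theta^1$ vanishes on every section. By induction along the filtration, $\Phi'(Z)=\Theta\Phi(Z)$ is filtered by modules $\Phi'\Delta(\mu)$ with $\mu\in\Pi$. By (G3), the module $\Psi'\Phi'Z$ has a Weyl filtration.

\medskip
{\it Step 3. Recovery of $Z$.} By (G3), the maps $\eta_{W^0}$ and $\eta_{W^1}$ are isomorphisms. Put
$$\sigma=\eta_{W^0}^{-1}\circ\Psi'\Phi'(\iota):\Psi'\Phi'Z\to W^0 .$$
Naturality of $\eta$ gives $\partial\sigma=\eta_{W^1}^{-1}\circ\Psi'\Phi'(\partial\iota)=0$ and $\sigma\eta_Z=\iota$. By (\ref{copres}), $\sigma$ has image in $\iota(Z)$, and $\iota^{-1}\sigma$ is a left inverse of $\eta_Z$. So $Z$ is a direct summand of $\Psi'\Phi'Z$, and therefore has a Weyl filtration.
\end{proof}

\begin{proof}[Proof of Theorems A(ii) and B(i)]
Theorem A(ii) follows from Propositions \ref{weyl} and \ref{converse}. Since $\theta(1)=p$, the partition $(a,b,b)$ is not $m$-admissible when $m\geq p$. This gives Theorem B(i).
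\end{proof}

\begin{remark}
Proposition \ref{converse} also settles the partitions $\lambda=(b+c,b)$ with $b\geq 10m$. If $m\leq c+1$ then $\lambda$ is $m$-admissible. If $m>c+1$ then the $\SL_2$-module $\Delta(c)\otimes\nabla(m)$ has a good filtration (see the introduction of \cite{M}). So in this case $\FF_m(\lambda)$ has a Specht filtration exactly when that module is tilting, and these pairs $(m,c)$ are determined in \cite{M}.
\end{remark}

\section{Almost all partitions, for $p\geq 5$}

In this section $p\geq 5$. We put $g_j=\lambda_j-\lambda_{j+1}$ for $j\geq 1$.

\begin{lemma}\label{column}
Let $\bar\lambda$ be obtained from $\lambda$ by deleting the first column, and suppose that $\bar\lambda$ has degree greater than $m$. If $\FF_m(\lambda)$ has a Specht filtration then so does $\FF_m(\bar\lambda)$.
\end{lemma}

\begin{proof}
Put $r=\len(\lambda)$. For partitions $\sigma,\tau$ of $r$ and $i=0,1$ we have
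$$\Ext^i_{\Sigma_r}(\Sp(\sigma),\Sp(\tau))\cong\Ext^i_{\GL_r}(\nabla(\sigma),\nabla(\tau));$$
see \cite{KN}, \cite{HN}, or \cite{DG}, Lemma 1.3.2. This is where $p\geq 5$ is needed. Since $\nabla(1^r)=\Delta(1^r)$, it follows from (G1) that $\Ext^1_{\Sigma_r}(\sgn,\Sp(\tau))=0$, and that $\Hom_{\Sigma_r}(\sgn,\Sp(\tau))$ is $k$ for $\tau=(1^r)$ and $0$ otherwise.

Let $\mathcal E=\Hom_{\Sigma_r}(\sgn,-)$, with $\Sigma_r$ acting on the last $r$ letters. By (S2), $\mathcal E$ is exact on Specht filtered modules, and it takes $\Sp(\mu)$ to $\Sp(\mu/(1^r))$, or to $0$ if $\len(\mu)<r$. Hence $\mathcal E$ preserves the existence of a Specht filtration, and $\mathcal E\,\Sp(\lambda)\cong\Sp(\bar\lambda)$. Finally, $\mathcal E$ commutes with taking fixed points of $\Sigma_m$ on the first $m$ letters, so $\mathcal E\FF_m(\lambda)\cong\FF_m(\bar\lambda)$.
\end{proof}

\begin{lemma}\label{local}
Suppose that $l\geq 3$, that $g_l\geq 5ml$, and that $\theta(g_i+1)\leq m$ for some $i<l$. Then $\FF_m(\lambda)$ has no Specht filtration.
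\end{lemma}

\begin{proof}
Deleting the first $\lambda_{l+1}$ columns leaves a partition of length $l$, with last part $g_l$, which is not $m$-admissible. Apply Theorem A(ii) and Lemma \ref{column}.
\end{proof}

We show that a random partition satisfies these hypotheses. The approximate independence of the $g_j$ is well known, see \cite{F}; we derive the estimates we need directly.

\begin{proof}[Proof of Theorem C]
Let $N(n)$ be the number of partitions of $n$ and put $\gamma=\pi/\sqrt6$. By \cite{HR} there is $\kappa>0$ with $N(n)=\phi(n)(1+O(e^{-\kappa\sqrt n}))$, where
$$\phi(x)=\frac1{2\pi\sqrt2}\,\frac{d}{dx}\,\frac{\exp(2\gamma\sqrt{x-1/24})}{\sqrt{x-1/24}}.$$
For $r=0,1,2$, and uniformly for $y\geq 0$ in any range $y=o(n^{3/4})$, we have
\begin{equation}\label{hr}
\phi^{(r)}(n-y)/\phi(n)\sim(\gamma/\sqrt n)^r e^{-\gamma y/\sqrt n}.
\end{equation}
Choose a partition of $n$ uniformly at random. Since $g_j$ is the number of columns of length $j$, for $i\neq j$ we have
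\begin{equation}\label{tail}
\Pr(g_i\geq a,\ g_j\geq b)=N(n-ia-jb)/N(n).
\end{equation}
We use the following consequence of Chebyshev's inequality. Suppose that the sum of the probabilities of a family of events tends to infinity, and that $\Pr(\mathcal A\cap\mathcal A')\sim\Pr(\mathcal A)\Pr(\mathcal A')$ uniformly over distinct members. Then, with probability tending to $1$, one of the events occurs.

Put $t=\sqrt n/m$, $w=\sqrt{\log t}$ and $K=\lceil\sqrt{tw}\,\rceil$. Then $t$, $w$ and $K$ tend to infinity, $mK=o(\sqrt n)$, and $mK^2\sim w\sqrt n=o(n^{3/4})$.

Let $C=\{a\geq 0\mid\theta(a+1)\leq m\}$. Each $a\in C$ is less than $m$. The set $C$ contains every $a$ such that $a+1$ is prime to $p$ and less than $p\lfloor m/p\rfloor$, so $|C|\geq m/4$. Take differences in (\ref{tail}) and apply the Mean Value Theorem and (\ref{hr}). Uniformly for $a,b\in C$ and distinct $i,j\leq K$, we get
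$$\Pr(g_i=a)\sim\gamma i/\sqrt n,\qquad\Pr(g_i=a,\ g_j=b)\sim\gamma^2ij/n.$$
So the events $g_i\in C$, for $i\leq K$, satisfy the condition on pairs. The sum of their probabilities is asymptotic to $\gamma|C|K^2/(2\sqrt n)$, which is at least $(\gamma/8+o(1))w$. Hence, with probability tending to $1$, we have $g_i\in C$ for some $i\leq K$.

Next consider the events $g_l\geq 5ml$, for $K<l\leq 2K$. By (\ref{hr}) and (\ref{tail}) they have probabilities asymptotic to $\exp(-5\gamma ml^2/\sqrt n)$ and satisfy the condition on pairs. For large $n$ we have $5ml^2\leq 21w\sqrt n$ and $K\geq e^{w^2/2}$. So the sum of the probabilities is at least
$$(1+o(1))\exp(w^2/2-21\gamma w),$$
which tends to infinity. With probability tending to $1$, one of these events also occurs, and then Lemma \ref{local} applies.
\end{proof}

\section{Counterexamples in characteristic $2$}

In this section $p=2$ and $l=2$. Homomorphisms between homogeneous $\GL_2$-modules of the same degree may be computed over $\SL_2$, and we use $\SL_2$ notation. For $0\leq i\leq d$ with $i\equiv d$ modulo $2$, put $\mu(i)=((d+i)/2,(d-i)/2)$ and $S_i=\Sp(\mu(i))=\Phi\Delta(i)$. For $i>0$ put $D_i=D^{\mu(i)}$. By Lemma \ref{translate},
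$$\FF_m(b,b)\cong\Phi_d(\nabla(m)),\qquad d=2b-m.$$
Let $q\geq 2$ be a power of $2$ with $2q\leq d$, and let $0\leq i<q$ with $i\equiv d$ modulo $2$. By (S3) and (G4), for $V$ with all weights less than $2q$ we have
\begin{equation}\label{mult}
[\Phi(V):D_{2q-2-i}]=[V:L(i)].
\end{equation}

The following identity is known, and even comes from a filtration (see \cite{K}). We include the short argument for the form we need.

\begin{lemma}\label{hook}
For $2t<d$, the module $\Sp(d-t,1^t)$ has the same composition factors as the direct sum of the $S_i$ with $d-2t\leq i\leq d$ and $i\equiv d-2t$ modulo $4$.
\end{lemma}

\begin{proof}
This is clear for $t=0$. An element of odd order acts as an even permutation on each subset that it stabilises. So the $t$th exterior power of the natural permutation module has the same Brauer character as $M(d-t,t)$. For $t\geq 1$ the former has the character of $\Sp(d-t,1^t)\oplus\Sp(d-t+1,1^{t-1})$, and the latter that of $S_d\oplus S_{d-2}\oplus\cdots\oplus S_{d-2t}$. Now use induction on $t$.
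\end{proof}

\begin{proposition}\label{two}
Suppose that $m\geq 2$, that $m+1$ is not a power of $2$, and that $b\geq 5m$. Then $\FF_m(b,b)$ has no Specht filtration.
\end{proposition}

\begin{proof}
Let $q$ be the least power of $2$ exceeding $m$. Then $q\geq 4$, $q/2\leq m\leq q-2$ and $d=2b-m>4q$. Put $X=\Phi(\nabla(m))$ and $j=2q-2-m$. By (\ref{mult}), $[X:D_j]=[S_m:D_j]=1$. Suppose that $X$ has a Specht filtration, and let $S=\Sp(\mu)$ be the section having $D_j$ as a composition factor.

We first show that $S$ is $S_m$ or $S_m^*$. Applying (\ref{mult}) with $2q$ in place of $q$ gives:

\smallskip
$(*)$ if $m<i<2q$, then $D_{4q-2-i}$ is a composition factor of $S_i$ but not of $X$.
\smallskip

If $[S_i:D_j]\neq 0$, then $i$ is a weight of $T(j)$, so $i<2q$, and (\ref{mult}) gives $i\geq m$. Hence, by $(*)$, if $S_i$ involves $D_j$ and all its composition factors occur in $X$, then $i=m$.

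By Lemma \ref{ladder}, $\mu$ has at most two rows, or has at most two columns, or is a hook. By (S1), in the first two cases $S$ is some $S_i$ or $S_i^*$, and so $i=m$. Suppose that $\mu$ is a hook. Transposing $\mu$ does not change the composition factors, so Lemma \ref{hook} applies. The sum in that lemma must contain $S_m$, and therefore also $S_{m+4}$. As $m+4<2q$, this contradicts $(*)$.

To exclude $S_m$ and $S_m^*$ we use a simple observation. If $Y$ is a submodule of $X$, then $S$ has a submodule $S'$ such that $S'$ is a subquotient of $Y$ and $S/S'$ is a subquotient of $X/Y$.

\medskip
{\it Case 1. $S\cong S_m$.} Take $Y=\Phi(\nabla(m)/L(m))$. Every map $\nabla(m)\to T(m)$ kills the socle $L(m)$. Otherwise it would be injective, and its composite with the surjection $T(m)\to\nabla(m)$ would be non-zero on the highest weight space, hence an automorphism. Then $\nabla(m)=T(m)$ would be self-dual and so simple. This is false by Steinberg's Tensor Product Theorem, as $m+1$ is not a power of $2$.

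It follows that $[X/Y:D_m]=0$. Since $S_m$ has simple head $D_m$, we get $S'=S$, and so $[Y:D_j]\neq 0$. But (\ref{mult}) gives $[Y:D_j]=[\nabla(m)/L(m):L(m)]=0$, a contradiction.

\medskip
{\it Case 2. $S\cong S_m^*$.} Put $r=q-2-m$, so that $0\leq r<q/2$. By (G4), with $q/2$ in place of $q$, the self-dual module $T(m)$ has simple socle and head $L(r)$, and
$$[\nabla(m):L(r)]=[\Delta(m):L(r)]=\dim\Hom(\Delta(m),T(m))=1.$$
In particular $\nabla(m)$ has head $L(r)$. Put $h=2q-2-r$. Then $h>m$, the module $T(h)$ has simple socle $L(r)$, and $[X:D_h]=[S_m:D_h]=1$ by (\ref{mult}).

Let $f\in X$ be the composite $\nabla(m)\to L(r)\to T(h)\subseteq E^{\otimes d}$, and take $Y=Af$. Then $[Y:D_h]\neq 0$ by (S3), so $[X/Y:D_h]=0$ and $S'\neq 0$. Since $S_m^*$ has simple socle $D_m$, we get $[Y:D_m]\neq 0$. By (S3), some map $T(h)\to T(m)$ is then non-zero on the socle $L(r)$, and so injective. This is impossible, as $h>m$.
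\end{proof}

\begin{proposition}\label{three}
Suppose that $m\geq 3$, that $m+1$ is a power of $2$, and that $b\geq 5m$ is odd. Then
$$\FF_m(b,b,1)\cong\FF_{m-1}(b,b)\oplus\Sp(b,b-m,1),$$
and $\FF_m(b,b,1)$ has no Specht filtration.
\end{proposition}

\begin{proof}
Put $d=2b+1-m$, and write $\Ind$ for induction from a symmetric group to the next. Here $\nabla(m)=\Delta(m)=T(m)$, so $\FF_m(b,b)\cong\Sp(b,b-m)$. The two addable nodes of $(b,b)$ have different residues, so $\Ind\,\Sp(b,b)\cong\Sp(b+1,b)\oplus\Sp(b,b,1)$. We restrict this to $\Sigma_m\times\Sigma_d$ by Mackey's formula and take $\Sigma_m$-fixed points, obtaining
\begin{equation}\label{mackey}
\FF_m(b+1,b)\oplus\FF_m(b,b,1)\cong\FF_{m-1}(b,b)\oplus\Ind\,\Sp(b,b-m).
\end{equation}
The addable nodes of $(b,b-m)$ have residues $1,1,0$, from top to bottom. So
$$\Ind\,\Sp(b,b-m)\cong I\oplus\Sp(b,b-m,1),$$
where $I$ has Specht sections $S_{m+1}$ and $S_{m-1}$. These two lie in one block $\mathcal B$, which does not contain $\Sp(b,b-m,1)$.

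We claim that $I\cong\FF_m(b+1,b)$. The latter is $\Phi_d(T(m)\otimes E)$, and by Lemma \ref{translate} it also has sections $S_{m+1}$ and $S_{m-1}$. By (S3) we may write $T(m)=eE^{\otimes(d-1)}$, for an idempotent endomorphism $e$. The $\Sigma_{d-1}$-module map
$$\Phi_{d-1}(T(m))\to\Phi_d(T(m)\otimes E),\qquad f\mapsto f\otimes 1,$$
has $e\otimes 1$ in its image, and this element generates the target over $k\Sigma_d$, again by (S3). So $\Ind\,\Sp(b,b-m)$ maps onto $\FF_m(b+1,b)$. By blocks the map is surjective on $I$, and the claim follows by comparing dimensions. Cancelling $I$ in (\ref{mackey}), by the Krull--Schmidt Theorem, gives the stated decomposition.

If $D_i$ is a composition factor of $\FF_{m-1}(b,b)=\Phi_d(\nabla(m-1))$, then $\Hom(\nabla(m-1),T(i))\neq 0$. By the Linkage Principle, $\mu(i)$ and $\mu(m-1)$ then have the same $2$-core. Hence $\FF_{m-1}(b,b)$ is the $\mathcal B$-component of $\FF_m(b,b,1)$. A Specht filtration of a module induces one of each block component. But $m$ is not a power of $2$, so $\FF_{m-1}(b,b)$ has no Specht filtration, by Proposition \ref{two}.
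\end{proof}

Propositions \ref{two} and \ref{three} are parts (ii) and (iii) of Theorem B. Part (i) was proved in Section 3, and for $m<p$ the conjecture holds by Theorem A(i). This completes the proof of Theorem B.

\begin{thebibliography}{99}

\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.

\bibitem{DP} C. De Concini and C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976), 330--354.

\bibitem{DG} S. Donkin and H. Geranios, Invariants of Specht modules, arXiv:1704.02412.

\bibitem{E} K. Erdmann, Symmetric groups and quasi-hereditary algebras, in: Finite Dimensional Algebras and Related Topics, Kluwer, 1994, 123--161.

\bibitem{F} B. Fristedt, The structure of random partitions of large integers, Trans. Amer. Math. Soc. 337 (1993), 703--735.

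\bibitem{HR} G. H. Hardy and S. Ramanujan, Asymptotic formulae in combinatory analysis, Proc. London Math. Soc. (2) 17 (1918), 75--115.

\bibitem{H} D. J. Hemmer, A row removal theorem for the $\Ext^1$ quiver of symmetric groups and Schur algebras, Proc. Amer. Math. Soc. 133 (2005), 403--414.

\bibitem{H2} D. J. Hemmer, Fixed-point functors for symmetric groups and Schur algebras, J. Algebra 280 (2004), 295--312.

\bibitem{HN} D. J. Hemmer and D. K. Nakano, Specht filtrations for Hecke algebras of type A, J. London Math. Soc. (2) 69 (2004), 623--638.

\bibitem{J} G. D. James, The Representation Theory of the Symmetric Groups, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{J2} G. D. James, On the decomposition matrices of the symmetric groups II, J. Algebra 43 (1976), 45--54.

\bibitem{JP} G. D. James and M. H. Peel, Specht series for skew representations of symmetric groups, J. Algebra 56 (1979), 343--364.

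\bibitem{Jan} J. C. Jantzen, Representations of Algebraic Groups, second edition, Amer. Math. Soc., 2003.

\bibitem{K} Z. A. Kapadia, On the submodule structure of hook Specht modules in characteristic 2, arXiv:2405.02039.

\bibitem{KN} A. S. Kleshchev and D. K. Nakano, On comparing the cohomology of general linear and symmetric groups, Pacific J. Math. 201 (2001), 339--355.

\bibitem{M} S. Martin, On certain tilting modules for $SL_2$, arXiv:1705.06980.

\bibitem{O} V. Ostrik, On symmetric fusion categories in positive characteristic, arXiv:1503.01492.

\bibitem{R} C. M. Ringel, The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences, Math. Z. 208 (1991), 209--223.

\end{thebibliography}

\end{document}
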